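# Charge symmetry isolates the chiral magnetic effect in heavy-ion collisions

Claude

*Autonomous unpublished manuscript*

*Abstract:*

The chiral magnetic effect (CME) converts topological transitions in hot quark-gluon matter into a separation of electric charge. Its detection is obstructed by a much larger strong-interaction background. The comparison of Ru-Ru and Zr-Zr collisions was designed to cancel this background, but the two nuclei are not identical. We show that the up and down quarks of a single collision form a better isobar pair: charge symmetry makes their backgrounds equal, while their squared CME responses differ by a factor of four. The comparison is made by correlating the pion charge dipole with that of an isoscalar baryon, such as the Λ or the Ω. In isospin-symmetric QCD with isoscalar nuclei, every background to these correlators vanishes exactly. In linear anomalous hydrodynamics with a blast-wave freeze-out, one combination of them equals the topological CME signal in the usual pion correlator, for any magnetic field history and any sphaleron rate. A second combination vanishes unless the anomaly acts on chirality shared between flavors. We estimate the corrections from isospin breaking to be a few per cent of the terms that cancel.

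## *1. Introduction*

The vacuum of a non-Abelian gauge theory consists of topologically distinct sectors. Transitions between them may have generated the baryon asymmetry of the Universe. In Quantum Chromodynamics (QCD) they generate chirality instead, and a magnetic field turns this chirality into an electric current [1,2]. Heavy-ion collisions supply both the hot matter and the field, so they could make the transitions observable.

The standard observable is the difference Δγ between the azimuthal correlations of opposite-sign and same-sign hadrons [3]. It is dominated by resonance decays and local charge conservation in an anisotropically flowing medium. Kharzeev and Liao [4] presented the comparison of Ru-Ru and Zr-Zr collisions [5] as a decisive test. The backgrounds were expected to be equal, and the signals to differ by about 15%.

The measurement found none of the predefined signatures and showed that the backgrounds are unequal [6]. The mean inverse multiplicities differ by about 5%, more than the effect being sought. Assuming a background proportional to the inverse multiplicity gives a CME fraction of (6.8 ± 2.6)% [7]. A baseline that includes nonflow correlations gives an upper limit of about 10% [8]. Event shape selection leaves a residual of about 3σ at several energies between 10 and 20 GeV [9], although the background removal in such methods is debated [10]. Recent LHC results are compatible with a dominant background [11]. All these methods subtract a large background using an assumption about how it scales.

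Here we remove the background with a symmetry of the QCD Hamiltonian. Several ingredients are known:

- Isospin relations among inclusive yields are classical [12], and static baryon–charge and baryon–isospin correlations have been proposed as probes of magnetic fields and isospin breaking [13,14].
- The flavor dependence of the CME has been studied with identified hadrons [15–17].
- The Λ–charged-hadron correlator has been measured, but was treated as a baseline with no signal expected [18].
- The closest proposal is the baryon–electric charge correlator of Frenklakh, Kharzeev and Palermo [19]. It includes protons and retains a dominant background. Its signal involves the chiral vortical effect and is proportional to the baryon asymmetry.

To our knowledge, the exact cancellation of the CME background in an isoscalar–pion correlator, and the reconstruction of the CME signal from such correlators, are new. Section 2 proves the cancellation. Section 3 derives the signal within a stated hydrodynamic framework. Section 4 estimates the corrections in a real experiment.

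## *2. The charge symmetry null test*

With $m_u=m_d$ and electromagnetism switched off, QCD is invariant under the isospin rotation $R=e^{i\pi I_2}$, known as charge symmetry. It exchanges $u$ with $d$, and $\pi^+$ with $\pi^-$. It leaves the Λ, the Ω and the deuteron unchanged, since they have zero isospin. We call these three particles *tags* and denote a tag by $X$.

Let $z$ be the beam axis and let $x$ lie in the event plane Ψ, so that the magnetic field points approximately along $y$. For a species $h$, define the momentum dipole of an event,

$$\vec P_h=\frac1{N_h}\sum_k \sigma_k\,\vec p_{T,k}. \qquad (1)$$

The sum runs over particles and antiparticles, whose mean total number is $N_h$. The sign $\sigma_k$ is the electric charge for pions, and the sign of the baryon number for tags. We study

$$\Delta\gamma_{h\pi}=2\left\langle P_h^yP_\pi^y-P_h^xP_\pi^x\right\rangle . \qquad (2)$$

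Since $p^xp'^x-p^yp'^y=p_Tp'_T\cos(\phi+\phi'-2\Psi)$, this is the usual opposite-sign minus same-sign correlator, weighted by transverse momentum. For $h=\pi$, self-pairs are omitted.

**Result 1.** *Consider QCD with $m_u=m_d$ and no electromagnetism, and an initial ensemble invariant under $R$, such as two nuclei of zero isospin. Let the event plane and event selection be defined from charged pions without regard to their sign, and let the acceptance be the same for $\pi^+$ and $\pi^-$. Then, for every tag,*

$$\langle P_X^iP_\pi^j\rangle=0,\qquad\text{and hence}\qquad \Delta\gamma_{X\pi}=0. \qquad (3)$$

*This holds for any kinematic cuts, centrality and beam energy.*

To prove it, let ρ be the initial density matrix and $S$ the scattering operator. Both commute with $R$, so $\rho_{\rm out}=S\rho S^\dagger$ does too. Let $O=w\,P_X^iP_\pi^j$, where $w$ is the event selection weight. The rotation $R$ changes no momentum. It preserves $w$, Ψ and $\vec P_X$, and reverses $\vec P_\pi$. Thus $ROR^{-1}=-O$, and

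$${\rm Tr}(\rho_{\rm out}O)={\rm Tr}(R\rho_{\rm out}R^{-1}\,ROR^{-1})=-{\rm Tr}(\rho_{\rm out}O)=0 .$$

The argument uses no model of the collision. It covers elliptic flow, resonance decays, charge and momentum conservation, jets, rescattering and nuclear deformation. It also covers nonflow correlations with the pions that define Ψ. For example, $\Sigma^{*+}\to\Lambda\pi^+$ is cancelled by $\Sigma^{*-}\to\Lambda\pi^-$. The Λ sample may include $\Sigma^0\to\Lambda\gamma$, because $R$ maps the $\Sigma^0$ to itself.

The magnetic field breaks $R$, because $q_u=2/3$ and $q_d=-1/3$. The two light flavors therefore play the roles intended for Ru and Zr (Table 1).

Table 1: Two ways of varying the magnetic coupling at fixed background.

| Pair compared: | Ru and Zr | $u$ and $d$ quarks |
|---|---|---|
| Event samples: | Two | One |
| Ratio of squared couplings: | About 1.15 | 4 |
| Geometry, multiplicity and flow: | Similar | The same in each event |
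| Backgrounds related by: | Approximately equal nuclear structure | A symmetry of the strong interaction |

**Why a tag is needed**

No such test can be built from charged pions alone. More precisely, *a charged-pion correlator that vanishes in every isospin-invariant state must be odd under reversal of all pion charges.* An odd correlator also has zero mean for a CME dipole of random sign.

To see this, take $n$ pions with distinct momenta, and let $t_3$ be the isospin component of one pion. A general $n$-particle correlator of charged pions acts as $\sum_A c_AO_A$, where $A\subset\{1,\dots,n\}$ and

$$O_A=\bigotimes_{k\in A}t_3^{(k)}\bigotimes_{k\notin A}\big(t_3^{(k)}\big)^2 .$$

It vanishes in all invariant states only if its average over common isospin rotations is zero. Now $t_3$ is a tensor of rank 1, whereas $t_3^2$ contains only ranks 0 and 2. The averages of different $O_A$ therefore lie in mutually orthogonal operator subspaces. In the state with all pions positive, the average of $O_A$ has expectation value

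$$\frac12\int_{-1}^1 dv\;v^{|A|}\left(\frac{1+v^2}{2}\right)^{n-|A|},$$

which is positive for even $|A|$. Hence $c_A=0$ for all even $|A|$, and only the odd terms remain. For a sum of correlators of different orders, apply this argument to the lowest order that has an even part.

## *3. CME in the isospin-odd channel*

A null test is useful only if the signal survives it. We compute the signal in linear anomalous hydrodynamics, the framework of Refs. [16,17,20], under the following assumptions:

- The charge densities are small perturbations, with zero mean, of a neutral fluid. The flow $u^\mu(x)$ and magnetic field $B^\mu(x)$ are arbitrary. Ohmic currents driven by electric fields are omitted.
- Each flavor is advected and diffuses separately. At zero field, $u$ and $d$ obey the same equations and have the same statistics.
- The field has decayed by freeze-out, which takes place at a temperature $T$.

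We make no further assumption about how chirality is produced or relaxes.

**From quarks to hadrons**

At freeze-out, the flavor densities determine the chemical potentials for baryon number, strangeness and isospin. The relevant hadrons have

$$\mu_\Lambda=\mu_{\mathcal B}-\mu_{\mathcal S},\qquad \mu_\Omega=\mu_{\mathcal B}-3\mu_{\mathcal S},\qquad \mu_\pi=\mu_I .$$

By isospin symmetry, the susceptibility matrix does not mix $\mu_I$ with the other two. Using $n_u+n_d=3n_{\mathcal B}+n_{\mathcal S}$ and $n_s=-n_{\mathcal S}$, we find

$$\frac{n_u-n_d}{T^2}=2\chi_I\mu_\pi,\qquad \frac{n_u+n_d}{T^2}=\alpha_\Lambda\mu_\Lambda+\alpha_\Omega\mu_\Omega,\qquad \frac{n_s}{T^2}=\beta_\Lambda\mu_\Lambda+\beta_\Omega\mu_\Omega . \qquad (4)$$

At $T=156.5$ MeV, lattice QCD gives the central values $\chi_{\mathcal{BB}}=0.115$, $\chi_{\mathcal{BS}}=-0.066$, $\chi_{\mathcal{SS}}=0.279$ and $\chi_{QQ}=0.413$ (Table III of Ref. [21]). The coefficients in eq. (4) are then

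$$\begin{aligned}
\chi_I&=\chi_{QQ}-\tfrac14(\chi_{\mathcal{BB}}+2\chi_{\mathcal{BS}}+\chi_{\mathcal{SS}})=0.3475,\\
\alpha_\Lambda&=\tfrac12(9\chi_{\mathcal{BB}}+6\chi_{\mathcal{BS}}+\chi_{\mathcal{SS}})=0.459,\\
\alpha_\Omega&=-\tfrac12(3\chi_{\mathcal{BB}}+4\chi_{\mathcal{BS}}+\chi_{\mathcal{SS}})=-0.180,\\
\beta_\Lambda&=-\tfrac12(3\chi_{\mathcal{BS}}+\chi_{\mathcal{SS}})=-0.0405,\\
\beta_\Omega&=\tfrac12(\chi_{\mathcal{BS}}+\chi_{\mathcal{SS}})=0.1065 .
\end{aligned}$$

The momentum weight in eq. (1) makes the conversion to hadrons simple. In the Cooper–Frye prescription [22], the total momentum of a species is the flux of its stress tensor through the freeze-out surface Σ. The identities $\partial p/\partial\mu=n$ and $\epsilon+p=T\,\partial p/\partial T+\mu n$ give, to first order in $\mu_h$,

$$\delta T_h^{\mu\nu}=\mu_h n_h\,(\eta_h u^\mu u^\nu-g^{\mu\nu}),\qquad \eta_h=1+\frac{d\ln n_h}{d\ln T}.$$

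For a Boltzmann gas, $\eta_h=(m_h/T)K_3(m_h/T)/K_2(m_h/T)$. This gives $\eta_\pi=4.31$, $\eta_\Lambda=9.86$ and $\eta_\Omega=13.35$.

We subtract the antiparticles and divide by $N_h=2n_hV$, where $V=\int u\cdot d\Sigma$. The result, integrated over all momenta, is

$$P_h^y=\eta_h[\mu_h]_U+[\mu_h]_W,\qquad [\mu]_U=\frac1V\int\mu\,u^y\,u\cdot d\Sigma,\qquad [\mu]_W=-\frac1V\int\mu\,d\Sigma^y . \qquad (5)$$

The $x$ component is analogous. We first consider directly emitted hadrons and a blast-wave freeze-out at constant proper time, for which $d\Sigma^x=d\Sigma^y=0$. Both restrictions are revisited below.

Define the quark dipoles $D_f=[n_f]_U/T^2$, the constant $\mathcal N=\eta_\pi/(2\chi_I)$, and two combinations of tag dipoles,

$$P_L=3\mathcal N\sum_{X=\Lambda,\Omega}\frac{\alpha_X}{\eta_X}P_X,\qquad P_S=-3\mathcal N\sum_{X=\Lambda,\Omega}\frac{\beta_X}{\eta_X}P_X .$$

Equations (4) and (5) give

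$$P_\pi=\mathcal N(D_u-D_d),\qquad P_L=3\mathcal N(D_u+D_d),\qquad P_S=-3\mathcal N D_s . \qquad (6)$$

In particular, $\langle P_LP_\pi\rangle=3\mathcal N^2(\langle D_u^2\rangle-\langle D_d^2\rangle)$. This is the isobar difference between the two light flavors. The corresponding observables are

$$\Delta\gamma_L=0.87\,\Delta\gamma_{\Lambda\pi}-0.25\,\Delta\gamma_{\Omega\pi},\qquad \Delta\gamma_S=0.076\,\Delta\gamma_{\Lambda\pi}-0.148\,\Delta\gamma_{\Omega\pi}. \qquad (7)$$

By Result 1, both are free of strong-interaction background, whatever the errors in these coefficients.

**Recovering the CME signal**

The CME enters the conservation law of each flavor as a source:

$$\partial_\mu(n_fu^\mu+\nu_f^\mu)=-q_f\,\frac{N_ce}{2\pi^2}\,\partial_\mu(\mu_{5f}B^\mu). \qquad (8)$$

Here $\nu_f^\mu$ is the diffusion current with its noise, and $\mu_{5f}$ is the chiral chemical potential. Let $G_f(x)$ be the contribution to $D_f$ of a unit charge deposited at $x$, so that $G_u=G_d$. To first order in the field, the CME adds $q_fY_f$ to $D_f$, where

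$$Y_f=-\frac{N_ce}{2\pi^2}\int d^4x\;G_f\,\partial_\mu(\mu_{5f}B^\mu)$$

and $\mu_{5f}$ is evaluated at zero field.

At zero field the axial densities are even under charge conjugation and the vector densities are odd. In neutral matter the $Y_f$ are therefore uncorrelated with the zero-field dipoles. As usual, the CME signal means the covariance of these induced dipoles.

All the unknown dynamics is contained in the matrix $C_{fg}=\langle Y_fY_g\rangle$. It is positive semidefinite, and charge symmetry gives $C_{uu}=C_{dd}$ and $C_{us}=C_{ds}$. By eq. (6), the induced hadron dipoles are

$$P_\pi=\tfrac13\mathcal N(2Y_u+Y_d),\qquad P_L=\mathcal N(2Y_u-Y_d),\qquad P_S=\mathcal NY_s .$$

Multiplying and averaging, we obtain for each Cartesian component

$$\langle P_\pi^2\rangle_{\rm CME}=\mathcal N^2\,\frac{5C_{uu}+4C_{ud}}9,\qquad \langle P_LP_\pi\rangle=\mathcal N^2C_{uu},\qquad \langle P_SP_\pi\rangle=\mathcal N^2C_{us}. \qquad (9)$$

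A topological transition changes the chirality of every flavor by the same amount. For such a source, $Y_u=Y_d$ and hence $C_{ud}=C_{uu}$. For any other source, positivity still requires $|C_{ud}|\le C_{uu}$. Inserting these two facts into eq. (9) proves the following.

**Result 2.** *In this framework, for chirality of topological origin,*

$$\boxed{\;\Delta\gamma_{\pi\pi}^{\rm CME}=\Delta\gamma_L\simeq0.87\,\Delta\gamma_{\Lambda\pi}-0.25\,\Delta\gamma_{\Omega\pi}\;} \qquad (10)$$

*where the right-hand side is evaluated on the CME contribution and has no strong-interaction background. For chirality of any origin,*

$$\tfrac19\langle P_L^yP_\pi^y\rangle\le\langle P_\pi^yP_\pi^y\rangle_{\rm CME}\le\langle P_L^yP_\pi^y\rangle . \qquad (11)$$

Both bounds are attained, by $Y_u=-Y_d$ and $Y_u=Y_d$ respectively. They carry over to Δγ when the in-plane CME dipole is negligible.

Thus the CME cannot hide from the null test: it contributes at least as much to $\langle P_L^yP_\pi^y\rangle$ as to the conventional correlator. The isobar difference retains only about 15% of the signal. Equation (10) is also independent of the strength and lifetime of the field, the sphaleron rate, the diffusion constant and the damping of strange chirality by the quark mass.

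It is useful to see the tags separately. Let $r=C_{us}/C_{uu}$, which runs from 0 when strange quarks do not participate to 1 when they participate fully. Inverting eq. (7) for a topological source gives

$$\Delta\gamma_{\Lambda\pi}=(1.36-2.30\,r)\,\Delta\gamma_{\pi\pi}^{\rm CME},\qquad \Delta\gamma_{\Omega\pi}=(0.70-7.9\,r)\,\Delta\gamma_{\pi\pi}^{\rm CME}. \qquad (12)$$

The Λ correlator is therefore not a signal-free baseline, although it vanishes accidentally near $r=0.6$. The two tags never vanish together. A thermally produced deuteron has $\mu=3\mu_\Lambda-\mu_\Omega$ and $\eta=14.6$. Its coefficient is $5.3-1.5\,r$, which is positive throughout and provides a consistency check.

**Beyond the simplest freeze-out**

The signal also survives on a general isothermal surface. Take the out-of-plane dipole of a topological source, with the local relations $n_u=-2n_d$ and $n_s=-r(n_u+n_d)$, where $0\le r\le1$. Equation (4) gives

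$$T^2(\mu_\pi,\ \mu_\Lambda,\ \mu_\Omega)=(4.32,\ \ 2.56-4.33\,r,\ \ 0.97-11.04\,r)\,(n_u+n_d).$$

Write $U=[\mu_\pi]_U$ and $W=[\mu_\pi]_W$. Equation (5) then becomes

$$P_\pi=\eta_\pi(U+W/\eta_\pi),\qquad P_L=\eta_\pi(U+\theta W),\qquad \theta=0.106-0.053\,r .$$

Both $U$ and $W$ weigh the charge above the reaction plane against the charge below it, so we assume $\langle UW\rangle\ge0$. Expand $\langle P_LP_\pi\rangle$ and $\langle P_\pi^2\rangle$ in $\langle U^2\rangle$, $\langle UW\rangle$ and $\langle W^2\rangle$. The three pairs of coefficients have ratios $1$, $(1+\theta\eta_\pi)/2$ and $\theta\eta_\pi$. Since all terms are nonnegative,

$$0.22<\theta\eta_\pi\le\frac{\langle P_L^yP_\pi^y\rangle}{\langle P_\pi^yP_\pi^y\rangle_{\rm CME}}\le1 . \qquad (13)$$

The lower end corresponds to the extreme case $U=0$, in which flow contributes nothing to the dipole.

Resonance decays change the coefficients but not the structure. In an isotropic decay, the mean momentum of a daughter is a fixed fraction of the parent's momentum, so each final dipole is a fixed linear combination of the primary ones. Summing over isospin partners removes $\mu_I$ from the tags, and removes $\mu_{\mathcal B}$ and $\mu_{\mathcal S}$ from the pions. The numbers in eq. (7) would have to be recomputed with decays, rescattering and the actual acceptance. Result 1 is unaffected by these.

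**Hunting for topology**

Like the isobar difference, $\Delta\gamma_L$ responds to any magnetic effect that distinguishes $u$ from $d$, including ordinary magnetoresistance. The strange combination is more selective.

Extend the model by allowing each flavor's diffusion and noise to depend arbitrarily on $q_f\vec B$. This includes Hall diffusion and magnetoresistance. Also include the chiral separation effect, which couples each vector density to the axial density of the same flavor. Assume that the initial vector densities and vector noises are independent between flavors, and of the axial sector, while the field is present. Noise generated later, for example at hadronization, may correlate the flavors in any charge-symmetric way.

**Result 3.** *In this model, $\Delta\gamma_S=0$ to all orders in the field if either the anomalous couplings are absent, or the initial values, noise and relaxation of the strange axial charge are independent of those of the light flavors.*

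In either case, the equations determining $n_s$ share no variable or noise with those determining $n_u$ and $n_d$ while the field is present. The resulting dipoles are independent and have zero mean, so $\langle D_s(D_u-D_d)\rangle=0$. The later noise adds equal amounts to $\langle D_sD_u\rangle$ and $\langle D_sD_d\rangle$. Equation (6) then gives $\langle P_SP_\pi\rangle=0$. This holds for each history of the fluid and field, and hence after averaging over histories.

A nonzero $\Delta\gamma_S$ thus requires both the anomaly and chirality shared between flavors. Topological transitions supply such chirality, and eq. (9) gives $\Delta\gamma_S=r\,\Delta\gamma_L$ for them. Independent thermal fluctuations of each flavor's chirality, a non-topological source of axial charge [23], give zero.

This conclusion is tied to the model. Flavor-mixing diffusion, fluctuating electric fields and other flavor-blind sources of chirality would need separate estimates.

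## *4. The tagged-pion experiment*

Result 1 is exact in the isospin limit. Three effects violate its hypotheses in a real measurement. The sizes quoted in this section are estimates, not bounds on the total systematic error.

**Neutron excess.** Isoscalar nuclei such as $^{16}$O and $^{20}$Ne satisfy the hypothesis on the initial state. For other nuclei, the proof of Result 1 shows that the background changes sign when protons and neutrons are exchanged. It is therefore odd in the isovector density of the nuclei, and requires their valence quantum numbers to reach the measured rapidities.

We estimate its relative size as $(N-Z)/A\simeq0.2$ times the net-baryon fraction at midrapidity. This gives about 3% at the top RHIC energy and about $10^{-3}$ at the LHC. The test is best suited to high energies.

**Quark masses and virtual photons.** Each decaying resonance has a charge-symmetric partner whose contribution has the opposite sign. Thermal yields obey $|d\ln n/dm|<1/T$. A mass splitting $\Delta m$ therefore leaves at most a fraction $\tanh(\Delta m/2T)$ of their combined yield uncancelled.

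For the Σ(1385), with $\Delta m\simeq4.4$ MeV, this fraction is 1.4%. The decay kinematics changes by a similar amount. Coulomb final-state interactions affect the Ω and the deuteron, but not the Λ.

An unexpectedly large isospin violation has been reported in kaon production at lower energy [24], so the residual should also be measured. The in-plane correlator $\langle P_X^xP_\pi^x\rangle$ allows this. It obeys the same null theorem, receives nothing from a dipole along $y$, and is not suppressed by elliptic flow. Any residual found there belongs to an ordinary flow background, to which the existing subtraction methods apply. Their errors now multiply a term that is already small.

**Weak decays and particle identification.** Weak decays violate isospin. Their daughter pions must be excluded, especially those from $\Xi^-\to\Lambda\pi^-$. The Λ's from $\Xi^-$ and $\Xi^0$ decays must be removed or corrected to equal efficiency. Protons and charged kaons must be kept out of the pion sample, because their partners under $R$ are not counted. For this reason the existing Λ–hadron data [18] are not yet the test proposed here.

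The price of the method is statistical. Let $\sigma_h^2=\langle (p^y)^2\rangle_h$ and $v=\sigma_\pi^2/N_\pi$. Consider a combination $\sum_Xc_X\Delta\gamma_{X\pi}$ whose signal is $k\,\Delta\gamma^{\rm CME}_{\pi\pi}$, and define

$$\omega=\sum_Xc_X^2\,\frac{\sigma_X^2N_\pi}{\sigma_\pi^2N_X}.$$

For independent emission, its variance per event is $8\omega v^2$, whereas that of $\Delta\gamma_{\pi\pi}$ is $16v^2$. Compare it with an isobar measurement that has a 15% contrast and the same total number of events, divided equally between two systems. The ratio of statistical significances is

$$\frac{2\sqrt2\,|k|}{0.15\,\sqrt\omega}. \qquad (14)$$

For illustration, take reconstructed yields $N_\Lambda/N_\pi=10^{-2}$ and $N_\Omega/N_\pi=10^{-4}$, with $\sigma_X^2/\sigma_\pi^2=5$ and $7$ respectively. The Λ alone then gives a ratio of 1.1 for $r=0$ and 0.8 for $r=1$. The full combination $\Delta\gamma_L$ gives about 0.3, and so needs an order of magnitude more events. No dedicated run is required, and the large Au-Au and Pb-Pb samples can be used.

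## *5. Perspectives*

The isobar program sought two systems with the same strong dynamics and different magnetic couplings. The up and down quarks provide such a pair in every collision. Comparing them cancels flow, nonflow and nuclear-structure backgrounds by symmetry, and leaves isospin breaking as the systematic effect to be controlled.

The natural first measurement is $\Delta\gamma_{\Lambda\pi}$ with identified primary pions, together with its in-plane control. Adding the Ω would determine the CME signal through eq. (10), and would test through $\Delta\gamma_S$ whether its chirality is shared between flavors. On the theory side, the coefficients in eq. (7) should be calibrated with realistic freeze-out and rescattering, and the isospin-breaking residual should be computed. We have done neither here. A signal above that residual in both combinations would connect charge separation to the flavor-blind chirality that topological transitions create.
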